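# Closed range and the Fredholm property of multisingular pseudodifferential operators on arbitrary invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borsero and Seiler proved that a classical bisingular operator is Fredholm on $L^2$-Sobolev spaces if and only if it is elliptic. We allow any number of factors, non-classical symbols, and any quasi-Banach space of distributions on which the operators of order zero act. We prove that an operator with closed range on one such space has a generalized inverse in the calculus. It follows that, on every such space, the Fredholm property is equivalent to ellipticity, the semi-Fredholm properties are equivalent to one-sided ellipticity, and spectral invariance holds.

## 1. Introduction

### 1.1. Known results

Rodino [Ro] introduced bisingular operators on a product of two closed manifolds and showed that the elliptic ones are Fredholm. A Shubin-type version appears in [BGPR]. Borsero and Seiler [BS] proved the converse, together with spectral invariance and an extension to operators of Toeplitz type. They treat two factors, symbols with homogeneous principal parts, and $L^2$-Sobolev spaces. The closest other results I know are these.

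* Fredholm conditions in $L^p$ for bisingular integral operators on curves were obtained by Duduchava [Du] and Pilidi [Pi].
* Pilipović and Prangoski [PP] proved that ellipticity is equivalent to the Fredholm property on $L^2$-Sobolev spaces in the Weyl–Hörmander calculus. They assume that the Planck function vanishes at infinity, which fails for bisingular symbols.
* Inversion theorems in $L^2$ are due to Beals [Be], to Bony and Chemin [BC], and, for product kernels, to Stokolosa [St]. Bisingular parametrices on compact Lie groups are constructed in [DFP].
* For one factor, invariance of the spectrum or index is known on particular scales, such as Besov–Triebel–Lizorkin, Bessel potential and modulation spaces [LS, AP, GPT].
* On a Hilbert space, a closed-range element of a spectrally invariant Fréchet $*$-algebra has its Moore–Penrose inverse in that algebra [Gr, LMN]. For constant-coefficient operators, Guerra and Raiţă [GR] showed that $L^p$ estimates modulo the kernel force constant rank.

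### 1.2. Setting

Let $M=M_1\times\dots\times M_k$, where each $M_j$ is a closed Riemannian manifold or a Euclidean space, of dimension $d_j\ge1$. Write $\mathcal S$ for the Schwartz space of $M$. For $z_j=(x_j,\xi_j)$ in local coordinates, put

* $\lambda(z_j)=\langle\xi_j\rangle$ and $\varepsilon_j=0$ if $M_j$ is closed;
* $\lambda(z_j)=\langle x_j,\xi_j\rangle$ and $\varepsilon_j=1$ if $M_j$ is Euclidean.

For $m\in\mathbb R^k$, the symbol class $S^m$ is defined by
$$|\partial_\xi^\alpha\partial_x^\beta a|\le C_{\alpha\beta}\prod_j\lambda(z_j)^{m_j-|\alpha_j|-\varepsilon_j|\beta_j|}.\tag{1}$$

On each closed factor fix finitely many volume-preserving charts, possibly disconnected, each with a real cutoff $\chi$. We require every pair of points to lie in the interior of one of the sets $\{\chi=1\}$. On Euclidean factors take $\chi=1$. An operator $A$ belongs to $\Psi^m=\Psi^m(M)$ if $\chi A\chi$ has Weyl symbol in $S^m$ in each product chart. It is *classical* if these symbols have homogeneous expansions in each factor, in the iterated sense of [BS].

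Operators may be rectangular matrices, and we suppress their sizes. Let $\Lambda_j=(1+\Delta)^{1/2}$ on closed factors and $\Lambda_j=(1+|x|^2+|D|^2)^{1/2}$ on Euclidean ones. Then $\Lambda^m=\bigotimes_j\Lambda_j^{m_j}\in\Psi^m$ is classical.

For $J\subset\{1,\dots,k\}$, let $J'$ be its complement and $M_J=\prod_{j\in J}M_j$. Operators on $M_J$ also act on $M$. Assign to each point of a closed factor one of the charts in which $\chi=1$ on a ball of fixed radius about that point. For $z\in T^*M_J$, let $\sigma_z(A)$ be the Weyl symbol of $A$ in the $J$-variables, computed in these charts and evaluated at $z$. It is an operator on $M_{J'}$. Put $\lambda(z)=\min_{j\in J}\lambda(z_j)$. For $J=\emptyset$ we set $\lambda(z)=\infty$ and $\sigma_z(A)=A$.

**Definition.** A nonzero quasi-Banach space $X$, continuously embedded in $\mathcal S'(M)$, is *admissible* if $\Psi^0X\subset X$.

If $X$ is admissible, so is $X^s:=\Lambda^{-s}X$, and $\Psi^m$ maps $X$ to $X^{-m}$. Admissibility is preserved by sums, intersections and interpolation. Examples include:

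* the Sobolev spaces $(L^2)^s$ used in [BS];
* $L^p$ for $1<p<\infty$ [Ya], and the Sobolev and Besov spaces derived from it by these operations;
* all Besov and Triebel–Lizorkin spaces, when there is a single closed factor;
* the modulation spaces $M^{p,q}$, $0<p,q\le\infty$, when all factors are Euclidean [To].

### 1.3. Results

**Theorem A.** *For $A\in\Psi^m$ the following are equivalent.*

1. *$A:X\to X^{-m}$ has closed range for some admissible $X$.*
2. *$A:X\to X^{-m}$ has closed range for every admissible $X$.*
3. *There is $B\in\Psi^{-m}$ with $ABA=A$.*

*If $A$ is classical, $B$ can be chosen classical.*

Now let $P_0,P_1\in\Psi^0$ be idempotents and let $A=P_1AP_0\in\Psi^m$. Write
$$A_X:P_0X\to P_1X^{-m}$$
for the induced map. This covers ordinary systems ($P_0$ and $P_1$ identities), operators between vector bundles, and the Toeplitz-type operators of [BS].

Call $A$ *left elliptic* if there are $c,R>0$ such that
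$$\mathbf A=\begin{pmatrix}\Lambda^{-m}A\\1-P_0\end{pmatrix}\quad\text{satisfies}\quad\|\sigma_z(\mathbf A)v\|_{L^2}\ge c\|v\|_{L^2}\tag{2}$$
for all $j$, all $z\in T^*M_j$ with $\lambda(z)\ge R$, and all $v$. Call $A$ *right elliptic* if $A^*=P_0^*A^*P_1^*$ is left elliptic, and *elliptic* if it is both. For classical data this agrees with ellipticity in [BS]; see Remark 1 in §6.

**Theorem B.** *The following are equivalent.*

1. *$A_X$ has closed range and finite-dimensional kernel for some admissible $X$.*
2. *This holds for every admissible $X$.*
3. *There is $B=P_0BP_1\in\Psi^{-m}$ such that $P_0-BA$ is smoothing of finite rank.*
4. *$A$ is left elliptic.*

*The same equivalences hold with "closed range of finite codimension", "$P_1-AB$" and "right elliptic".*

*In particular, $A_X$ is Fredholm if and only if $A$ is elliptic, and then its kernel and index do not depend on $X$. If $A_X$ is invertible for one $X$, it is invertible for all $X$, with inverse given by an element of $\Psi^{-m}$. If $A,P_0,P_1$ are classical, $B$ and this inverse can be chosen classical.*

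The Fredholm, spectral invariance and Toeplitz theorems of [BS] are the case of two factors, classical symbols and $X=(L^2)^s$. Theorem B removes all three restrictions. Theorem A goes further, since both kernel and cokernel may be infinite-dimensional. To my knowledge, Theorem A is new even for $k=1$ and $X=L^p$ with $p\neq2$. Rough symbols and general $(\rho,\delta)$ classes are not treated here.

### 1.4. Method

Outside Hilbert space, closed range of $A$ gives no direct information about $AA^*$. Moreover, the projections onto wave packets need not be uniformly bounded on $X$. We use instead that the formal phase-space translates of $A$ are similar to $A$. Together with closed range, this lets kernel elements be deformed with uniform bounds. A Koszul complex then allows us to freeze the symbol (§4).

Testing on wave packets goes back to Gohberg and Hörmander and is the method of [BS]. The space of bounded sequences modulo null sequences is the Berberian–Quigley construction. The deformation step was suggested by the stability theory of the reduced minimum modulus, due to Kato and Markus (see [Mü]). The Koszul argument is modelled on the theory of depth in commutative algebra.

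## 2. Preliminaries

We use the following basic properties of the calculus. They come from the one-factor proofs, applied one factor at a time; see [Ro], [BGPR] and [Hö, Ch. 18].

Operators in $\Psi^m$ act continuously on $\mathcal S$ and $\mathcal S'$. Composition, taking adjoints, and the inclusion $\Psi^0\subset\mathcal L(L^2)$ are continuous. In each factor, the usual formulas for products and coordinate changes hold with operator-valued symbols and continuous remainders. Each successive term lowers the $j$-th order by $1+\varepsilon_j$.

An unmarked operator norm is the $L^2$ operator norm. By definition, $\sigma_z(B^*)=\sigma_z(B)^*$ and $\sigma_\zeta\sigma_z=\sigma_{(z,\zeta)}$.

### 2.1. Commutator norms

Define a finite set $\mathcal G$ of self-adjoint operators as follows. On each Euclidean factor take the Weyl quantizations $p^w$ of the monomials $p$ of degree 1 and 2. In each chart of a closed factor take $\tilde\chi p^w\tilde\chi$, where $p$ is one of $x_a,\xi_b,x_a\xi_b$ and $\tilde\chi$ is a real cutoff equal to 1 near $\operatorname{supp}\chi$.

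Let $|B|_\nu$ be the largest norm of an iterated commutator of $B$ with at most $\nu$ elements of $\mathcal G$.

**Lemma 1.** *$\Psi^0$ consists of the operators for which all $|B|_\nu$ are finite, and these norms define its topology. Moreover:*

*(a) If $T\in\Psi^0$ is invertible on $L^2$, then $T^{-1}\in\Psi^0$.*

*(b) If $T=T^*$ ranges over a bounded subset of $\Psi^0$ and $g\in C^\infty(\mathbb R)$, then $|g(T)|_\nu\le C_\nu\|g\|_{C^{\nu+2}(I)}$ for a fixed compact interval $I$.*

*(c) If $B_n$ is bounded in $\Psi^0$ and $\|B_n\|\to0$, then $B_n\to0$ in $\Psi^0$.*

*Proof.* Commutators with elements of $\mathcal G$ preserve $\Psi^0$. For the converse we use Beals' theorem [Be]: if all iterated commutators of an operator with the $x_a$ and $D_b$ are $L^2$-bounded, then its Weyl symbol is smooth, and each derivative is bounded in terms of finitely many commutator norms.

For our polynomials $p$ we have $\mathrm i[p^w,b^w]=(H_pb)^w$, where $H_p$ is the Hamilton field. So if all $|B|_\nu$ are finite, the symbol $b$ of $\chi B\chi$ remains bounded under every product of the fields $H_p$. On a closed factor, $b$ has bounded support in $x$, and $\xi_b\partial_{\xi_a}=x_aH_{\xi_b}-H_{x_a\xi_b}$. On a Euclidean factor, the Hamilton fields of quadratic forms span the tangent space at every nonzero point. Hence each $\lambda(z_j)\partial$ is a combination of the $H_p$ with coefficients in $S^0$. This gives (1), with continuous bounds.

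For $\Gamma\in\mathcal G$ put $\delta=\mathrm i[\Gamma,\cdot]$. The group $e^{\mathrm it\Gamma}$ preserves $\mathcal S$, and Taylor's formula gives
$$\|e^{\mathrm it\Gamma}Be^{-\mathrm it\Gamma}-B-t\,\delta B\|\le \tfrac12t^2\|\delta^2B\|.$$
Thus $\delta$ is a derivative in norm, so $\delta(T^{-1})=-T^{-1}(\delta T)T^{-1}$. Iteration gives (a). Duhamel's formula gives $|e^{\mathrm i\tau T}|_\nu\le C_\nu\langle\tau\rangle^\nu$, and Fourier inversion gives (b). The displayed inequality also gives $\|\delta B\|^2\le4\|B\|\|\delta^2B\|$, and (c) follows by induction on the number of commutators. ∎

Let $X$ be admissible. By the Aoki–Rolewicz theorem we may assume that a positive power of its quasi-norm is subadditive. By the closed graph theorem, each $B\in\Psi^0$ is bounded on $X$, and the map $\Psi^0\to\mathcal L(X)$ is continuous. So there is $N=N(X)$ with
$$\|Bu\|_X\le C|B|_N\|u\|_X.\tag{3}$$
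Applying smoothing operators of rank one to a nonzero element of $X$ shows that $\mathcal S\subset X$.

### 2.2. The calculus near a point

Fix $J\ne\emptyset$ and put $d=2\sum_{j\in J}d_j$. For $z\in T^*M_J$ write $\lambda_j=\lambda(z_j)$, and define
$$\kappa_z(y)=\big(x_j+\lambda_j^{\varepsilon_j}y_j',\ \xi_j+\lambda_jy_j''\big)_{j\in J},\qquad y=(y_j',y_j'')_{j\in J}\in\mathbb R^d.$$
We also write $y_1,\dots,y_d$ for the individual coordinates. Fix a product $\Omega=\prod_{j\in J}\Omega_j$ of small cubes centred at 0. Near $\kappa_z(\overline\Omega)$ we then have $\chi=1$, and the $j$-th weight is comparable to $\lambda_j$.

For $B\in\Psi^0$, let $B_z(y)$ be its partial Weyl symbol at $\kappa_z(y)$, in the charts assigned to $z$. Thus $B_z(0)=\sigma_z(B)$. For $c\in C_c^\infty(\Omega;\Psi^0(M_{J'}))$ put
$$Q_z(c)=\chi\,(c\circ\kappa_z^{-1})^w\chi .$$
By (1), the maps $B\mapsto B_z$ and $c\mapsto Q_z(c)$ are continuous between $\Psi^0$ and $C^\infty(\overline\Omega;\Psi^0(M_{J'}))$, uniformly in $z$.

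We write $\equiv$ for equality up to $O(\lambda(z)^{-1})$ in every seminorm, uniformly for data in bounded sets.

**Lemma 2.** *(a) We have*
$$(BC)_z\equiv B_zC_z,\quad (Q_z(c))_z\equiv c,\quad BQ_z(c)\equiv Q_z(B_zc),\quad Q_z(c)B\equiv Q_z(cB_z).$$

*(b) There are scalar operators $\Theta_{z,1},\dots,\Theta_{z,d}\in\Psi^0$ such that the derivations $\delta_{z,i}=\mathrm i[\Theta_{z,i},\cdot]$ are continuous on $\Psi^0$ uniformly in $z$, and $(\delta_{z,i}B)_z\equiv\partial_{y_i}B_z$ on $\frac12\Omega$.*

*(c) For $g\in C^\infty(\mathbb R)$, uniformly for $B$ in bounded sets,*
$$\sigma_z(g(BB^*))-g\big(\sigma_z(B)\sigma_z(B)^*\big)\to0\quad\text{as }\lambda(z)\to\infty.$$

*Proof.* (a) Apply the product formula in the $J$-variables. Each remainder has order lower by at least one in some factor $j\in J$. On $\kappa_z(\Omega)$ this gains a factor $\lambda_j^{-1}$. The same gain holds in the last two identities, because $\lambda_jQ_z(c)$ is bounded in $\Psi^{\mathbf 1_j}$, where $\mathbf 1_j$ is the $j$-th unit vector.

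(b) Suppose $y_i$ belongs to the factor $j$. Choose a real $p_i\in C_c^\infty(\Omega_j)$ with Hamilton field $\partial_{y_i}$ on $\frac12\Omega_j$, and put $\Theta_{z,i}=\lambda_j^{1+\varepsilon_j}Q_{z_j}(p_i)$. For fixed $z$ this is a smoothing operator on $M_j$, so it lies in $\Psi^0(M)$. As $z$ varies it is bounded in $\Psi^{1+\varepsilon_j}(M_j)$. Its symbol is scalar, so the leading terms in the commutator cancel. The next term has order zero and rescales to $H_{p_i}B_z$. The remainder has lower order in the factor $j$.

(c) For polynomials this follows from (a). For general $g$, approximate by polynomials and use Lemma 1(b). ∎

The operators $\Theta_{z,i}$ themselves are not bounded in $\Psi^0$ as $z$ varies, and we will not need them to be.

### 2.3. A compactness criterion

On each $M_j$ choose smoothing operators $E_{j,L}$ of finite rank, $L\in\mathbb N$, such that $E_{j,L}$ is bounded in $\Psi^0(M_j)$ and $L(1-E_{j,L})$ is bounded in $\Psi^1(M_j)$. To construct them, quantize $e(\lambda(z_j)/L)$ using a partition of unity, where $e\in C_c^\infty(\mathbb R)$ equals 1 near 0. Then approximate the resulting Schwartz kernel sufficiently closely by one of finite rank. Put $E_L=\bigotimes_jE_{j,L}$.

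**Lemma 3.** *Let $B_n$ be bounded in $\Psi^0$. Suppose $\|\sigma_{\zeta_n}(B_n)\|\to0$ for every $j$ and every sequence $\zeta_n\in T^*M_j$ with $\lambda(\zeta_n)\to\infty$. Then $\|(1-E_{L_n})B_n\|\to0$ whenever $L_n\to\infty$.*

*Proof.* By telescoping, it suffices to treat $C_n=(1-E_{j,L_n})B_n$. This sequence is bounded in $\Psi^0$ and is $O(L_n^{-1})$ in $\Psi^{\mathbf 1_j}$. Let $c_n$ be its full symbol in a product chart.

Where $\lambda(z_j)\le L_n^{1/2}$, we have $c_n=O(L_n^{-1/2})$. Elsewhere, the product and coordinate-change formulas show that $c_n$ is $O(L_n^{-1/2})$ plus a bounded multiple of the local symbol of some $\sigma_\zeta(B_n)$ with $\lambda(\zeta)\ge cL_n^{1/2}$. These local symbols tend to zero uniformly, by the hypothesis and Lemma 1(c).

Hence $\sup|c_n|\to0$. Since $c_n$ is bounded in $S^0$, the interpolation inequalities for derivatives, applied on rescaled cubes, give $c_n\to0$ in $S^0$. ∎

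## 3. Concentrated vectors in an admissible space

In §§3–5 we fix $A\in\Psi^0$, an admissible space $X$, and $N$ as in (3). We write $a_z=\sigma_z(A)$. Choose $\psi_j\in C_c^\infty(\frac12\Omega_j)$ equal to 1 near 0, and put $\psi=\prod_{j\in J}\psi_j$. Choose also $\tilde\psi\in C_c^\infty(\Omega)$ equal to 1 on $\operatorname{supp}\psi$.

**Lemma 4.** *Let $J\neq\emptyset$, let $\lambda(z)$ be sufficiently large, and let $0\ne f\in\mathcal S(M_{J'})$ be vector-valued. There is a scalar $\phi\in\mathcal S(M_J)$ such that $F=\phi\otimes f$ satisfies $\|F\|_X=1$ and*
$$\|(1-Q_z(\psi))F\|_X+\sum_i\|Q_z(y_i\psi)F\|_X\le C\lambda(z)^{-1/4},\tag{4}$$
$$\|(A-a_z)HF\|_X\le C\lambda(z)^{-1/4}|H|_N\qquad\text{for all }H\in\Psi^0(M_{J'}).\tag{5}$$
*Neither $C$ nor the threshold for $\lambda(z)$ depends on $z$ or $f$.*

*Proof.* Let $\mathcal Z_j$ consist of $1-Q_{z_j}(\psi_j)$ and the operators $Q_{z_j}(y_i\psi_j)$, where $y_i$ belongs to the factor $j$. Put $\mu=\lambda_j^{(1-\varepsilon_j)/2}$ and $h=\lambda_j^{-1-\varepsilon_j}$, and define the unitary operator
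$$Su(x)=\mu^{d_j/2}e^{\mathrm ix\cdot\xi_j}u(\mu(x-x_j)).$$
Then $S^{-1}(c\circ\kappa_{z_j}^{-1})^wS=c(h^{1/2}\,\cdot\,)^w$. On a closed factor, $S^{-1}\chi S=\chi(x_j+h^{1/2}x)$.

If $c$ has bounded derivatives, then $h^{-1/2}(c(h^{1/2}\,\cdot\,)-c(0))$ and all its derivatives are $O(\langle x,\xi\rangle)$. Hence $c(h^{1/2}\,\cdot\,)^w=c(0)+O(h^{1/2})$ as an operator on $\mathcal S(\mathbb R^{d_j})$. Consequently $S^{-1}ZS=O(\lambda_j^{-1/2})$ on this space for every $Z\in\mathcal Z_j$.

Put $\phi_j=Su_0$, where $u_0\in C_c^\infty$ is fixed and has $L^2$ norm 1. For a word $w$ of length $l$ in the elements of $\mathcal Z_j$ we obtain
$$\|\Lambda_j^{2N}w\phi_j\|_{L^2}\le C_l\lambda_j^{2N-l/2}.$$
The rank-one operator $R_w=(\cdot,\phi_j)\,w\phi_j$ therefore satisfies $|R_w|_N\le C_l\lambda_j^{4N-l/2}$. Fix $l=16N+4$. By (3), for large $\lambda_j$,
$$\lambda_j^{l/4}\|R_w\|_{\mathcal L(X)}<1\qquad\text{whenever }|w|=l.\tag{6}$$

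Among the finitely many tuples of words $(w_j)_{j\in J}$ with all $|w_j|\le l$, choose one that maximizes
$$\Big(\prod_{j\in J}\lambda_j^{|w_j|/4}\Big)\,\Big\|\Big(\bigotimes_{j\in J}w_j\phi_j\Big)\otimes f\Big\|_X .$$
The maximum is positive, as the empty words show. No $w_j$ has length $l$: otherwise, by (6), replacing it by the empty word would increase the expression.

Let $F$ be the maximizing vector, normalized in $X$. By maximality, $\|ZF\|_X\le\lambda_j^{-1/4}$ for all $Z\in\mathcal Z_j$. This gives (4), since $Q_z(\psi)$ and $Q_z(y_i\psi)$ are tensor products of the corresponding one-factor operators.

For (5), write $A_z(y)-a_z=\sum_iy_i\rho_i(y)$, with $\rho_i$ bounded in $C^\infty$. By Lemma 2(a),
$$A-a_z\equiv(A-a_z)(1-Q_z(\psi))+\sum_iQ_z(\tilde\psi\rho_i)Q_z(y_i\psi).$$
Since $H$ commutes with $Q_z(\psi)$ and $Q_z(y_i\psi)$, estimate (5) follows from (3) and (4). ∎

## 4. Freezing the symbol of an operator with closed range

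We begin with an algebraic lemma. Here $t=(t_1,\dots,t_d)$ are formal variables.

**Lemma 5.** *Let $V,W$ be modules over $\mathbb C[Y_1,\dots,Y_d]$, and let $T(t)=\sum_\alpha T_\alpha t^\alpha$ be a formal series of module maps $V\to W$. Suppose every element of $\ker T_0$ is the constant term of some $v(t)\in V[[t]]$ with $T(t)v(t)=0$. If $F\in T_0V$ and $Y_iF=0$ for all $i$, then*
$$F\in T(t)V[[t]]+\sum_i(t_i+Y_i)W[[t]].$$

*Proof.* Put $\mathcal N=W[[t]]/T(t)V[[t]]$. We first determine its structure over $\mathbb C[t]$, ignoring the $Y_i$.

Choose vector space decompositions $V=\ker T_0\oplus V_1$ and $W=T_0V\oplus W_1$. Define formal series $\Phi(t)$ and $\Phi'(t)$ of linear endomorphisms of $V$ and $W$ as follows.

* On $\ker T_0$, let $\Phi(t)$ be a linear choice of the extensions in the hypothesis. On $V_1$, let it be the identity.
* Put $\Phi'(t)T_0v=T(t)v$ for $v\in V_1$. On $W_1$, let $\Phi'(t)$ be the identity.

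Both series have constant term 1, so both are invertible, and $T(t)\Phi(t)=\Phi'(t)T_0$. Hence $\mathcal N\cong W_1[[t]]$ over $\mathbb C[t]$. In particular, each $t_i$ is injective on $\mathcal N/(t_1,\dots,t_{i-1})\mathcal N$. The Koszul cohomology of $t$ on $\mathcal N$ therefore vanishes in degrees less than $d$.

Tensor $\mathcal N$ with the exterior algebra on generators $e_1,\dots,e_d,e_1',\dots,e_d'$, bigraded by the degrees in $e$ and $e'$. Put
$$\partial'=\sum_it_i\,e_i\wedge,\qquad\partial''=\sum_iY_i\,e_i'\wedge,\qquad\partial=\partial'+\partial''.$$
Then $\partial^2=0$, and $\partial'$ is exact in $e$-degrees less than $d$.

The form $\omega=[F]\,e_1\wedge\dots\wedge e_d$ is $\partial$-closed, because $Y_iF=0$. Since $F\in T_0V$, we have $[F]\in\sum_it_i\mathcal N$. Thus $\omega=\partial'\omega_0$ with $\omega_0$ of bidegree $(d-1,0)$.

The form $\omega-\partial\omega_0$ is $\partial$-closed and has pure bidegree $(d-1,1)$. It is therefore $\partial'$-closed, hence $\partial'$-exact. Repeating this step, we reach a $\partial'$-closed form of bidegree $(0,d)$, which must vanish. So $\omega$ is $\partial$-exact.

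Finally apply the homomorphism of exterior algebras $e_i\mapsto e_i$, $e_i'\mapsto e_i$. It fixes $\omega$ and turns $\partial$ into $\sum_i(t_i+Y_i)e_i\wedge$. Hence $[F]\in\sum_i(t_i+Y_i)\mathcal N$. ∎

**Proposition 6.** *Suppose $A$ has closed range on $X$. Let $J\ne\emptyset$, and let $z_n\in T^*M_J$ satisfy $\lambda(z_n)\to\infty$. Let $F_n$ be bounded in $X$, with*
$$\operatorname{dist}_X(F_n,AX)\to0,\qquad\|(1-Q_{z_n}(\psi))F_n\|_X\to0,\qquad\|Q_{z_n}(y_i\psi)F_n\|_X\to0\ \text{ for all } i.$$
*If $G_n$ is bounded in $\Psi^0(M_{J'})$ and $G_na_{z_n}\to0$ in $\Psi^0$, then $\|G_nF_n\|_X\to0$.*

*Proof.* By the open mapping theorem,
$$\text{every }f\in AX\text{ equals }Au\text{ for some }u\text{ with }\|u\|_X\le C\|f\|_X.\tag{7}$$

*Step 1: passing to sequences.* Let $\bar X$ be the space of bounded sequences in $X$ modulo null sequences, with quasi-norm $\limsup_n\|u_n\|_X$. Bounded sequences in $\Psi^0$ act on $\bar X$, and null sequences act as zero. Denote by $\bar A$, $\bar a$, $\bar G$ and $Q(c)$ the operators induced by $(A)$, $(a_{z_n})$, $(G_n)$ and $(Q_{z_n}(c_n))$.

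The operator identities in Lemma 2(a) become exact on $\bar X$. In particular $Q$ is multiplicative. For a fixed scalar $\varphi$, the operator $Q(\varphi)$ commutes with every bounded sequence in $\Psi^0$. Also, by (3), there is $N'$ such that
$$\|Q(\varphi)\|_{\mathcal L(\bar X)}\le C\|\varphi\|_{C^{N'}}.\tag{8}$$

Put $Y_i=Q(y_i\psi)$, and let $F$ be the class of $(F_n)$. Then $Y_iF=0$ and $Q(\psi)F=F$. By (7), $F\in\bar A\bar X$.

*Step 2: deforming the kernel.* Consider the formal series
$$U_n(t)=e^{\mathrm it_1\Theta_{z_n,1}}\cdots e^{\mathrm it_d\Theta_{z_n,d}},\qquad A_n(t)=U_n(t)AU_n(t)^{-1}=\sum_\alpha A_{n,\alpha}t^\alpha.$$
We have $A_{n,\alpha}=\delta_{z_n,1}^{\alpha_1}\cdots\delta_{z_n,d}^{\alpha_d}A/\alpha!$. By Lemma 2(b), for each $\alpha$ this sequence is bounded in $\Psi^0$, and
$$(A_{n,\alpha})_{z_n}\equiv\partial_y^\alpha A_{z_n}/\alpha!\quad\text{on }\tfrac12\Omega.\tag{9}$$
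Let $\bar A(t)=\sum_\alpha\bar A_\alpha t^\alpha$ be the induced series on $\bar X$. We claim that it satisfies the hypothesis of Lemma 5.

By (7), an element of $\ker\bar A$ has a representative $(u_{n,0})$ with $Au_{n,0}=0$. Suppose we have extended it to polynomials $u_n(t)$ of degree less than $l$, with coefficients bounded in $n$, such that $A_n(t)u_n(t)$ has no terms of degree less than $l$. Since $U_n(0)=1$, the terms of degree $l$ in $A_n(t)u_n(t)$ are the same as those in
$$U_n(t)^{-1}A_n(t)u_n(t)=A\,U_n(t)^{-1}u_n(t).$$
Their coefficients therefore lie in $AX$, because each coefficient of $U_n(t)^{-1}$ preserves $X$. They are also bounded in $n$, as the expression $A_n(t)u_n(t)$ shows. By (7), we can cancel them by adding to $u_n(t)$ terms of degree $l$ with bounded coefficients. The claim follows by induction.

Lemma 5 now gives formal series $v(t)$ and $w_i(t)$ over $\bar X$ such that
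$$F=\bar A(t)v(t)+\sum_i(t_i+Y_i)w_i(t).\tag{10}$$

*Step 3: substituting $t=-Y$.* Fix $l>N'$, and discard the terms of degree at least $l$ from $\bar A(t)$, $v(t)$ and $w_i(t)$. Then (10) holds up to a polynomial whose terms all have degree at least $l$. Substitute $t_i=-Y_i$, which is allowed because the $Y_i$ commute with each other and with all $\bar A_\alpha$. We obtain
$$F=\sum_{|\alpha|<l}(-Y)^\alpha\bar A_\alpha\,v'+\sum_{|\alpha|=l}Y^\alpha r_\alpha\tag{11}$$
for some $v',r_\alpha\in\bar X$.

Let $\psi_s(y)=\psi(y/s)$, with $s>0$ so small that $\psi=1$ on $\operatorname{supp}\psi_s$. Then $Q(\psi_s)Y^\alpha=Q(y^\alpha\psi_s)$. Moreover $Q(\psi_s)F=F$, because
$$\psi-\psi_s=\sum_i\frac{y_i(1-\psi_s)\tilde\psi}{|y|^2}\cdot y_i\psi .$$
Taylor's formula at the point $y$ gives
$$\sum_{|\alpha|<l}\frac{(-y)^\alpha}{\alpha!}\partial^\alpha A_{z_n}(y)=a_{z_n}+\sum_{|\alpha|=l}y^\alpha\rho_{n,\alpha}(y),$$
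with $\rho_{n,\alpha}$ bounded in $C^\infty$. Apply $Q(\psi_s)$ to (11) and use (9). This yields
$$F=\bar a\,Q(\psi_s)v'+\sum_{|\alpha|=l}Q(y^\alpha\psi_s)\big(r_\alpha+Q(\psi\rho_\alpha)v'\big).$$
The vectors in parentheses do not depend on $s$. Since $\bar G\bar a=0$, estimate (8) gives $\|\bar GF\|_{\bar X}\le Cs^{\,l-N'}$. Letting $s\to0$, we get $\bar GF=0$. ∎

## 5. Failure of closed range in $L^2$

**Proposition 7.** *Suppose $0$ is an accumulation point of the $L^2$ spectrum of $AA^*$. Then there are a set $J$, possibly empty, points $z_n\in T^*M_J$ with $\lambda(z_n)\to\infty$, operators $G_n,H_n\in\Psi^0(M_{J'})$, and vectors $0\ne f_n\in\mathcal S(M_{J'})$ such that:*

* *$G_n$ is bounded in $\Psi^0$, and $G_na_{z_n}\to0$ in $\Psi^0$;*
* *$G_nf_n=f_n$ and $a_{z_n}H_nf_n=f_n$;*
* *$\lambda(z_n)^{-1/4}|H_n|_N\to0$.*

*Proof.* Put $T_z=a_za_z^*$. For each $J$, let $\Sigma_J$ be the set of limits of sequences $\tau_n\in\operatorname{spec}T_{z_n}$, where $z_n\in T^*M_J$ and $\lambda(z_n)\to\infty$. Thus $\Sigma_\emptyset=\operatorname{spec}AA^*$.

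Choose $J$ maximal among the sets for which $\Sigma_J$ accumulates at 0. Then there is $c>0$ with
$$\Sigma_{J\cup\{j\}}\cap(0,c]=\emptyset\qquad\text{for all }j\in J'.\tag{12}$$
Choose $s_n\in\Sigma_J\cap(0,c/4)$ tending to 0, and $\theta_n\in C_c^\infty(\mathbb R)$ with $\theta_n(\tau)=1/\tau$ on $[s_n/2,c]$. By Lemma 1(b), the number $C_n=\sup_z|a_z^*\theta_n(T_z)|_N$ is finite. Choose $z_n$ such that
$$\operatorname{spec}T_{z_n}\cap(s_n/2,2s_n)\ne\emptyset,\qquad\lambda(z_n)^{1/4}\ge n(1+C_n).$$
Write $a_n=a_{z_n}$ and $T_n=T_{z_n}$, and put $H_n=a_n^*\theta_n(T_n)$. The third assertion then holds.

Let $V_n$ be the space of Schwartz vectors in the spectral subspace of $T_n$ for the open interval $(s_n/2,c/2)$. Smooth functions of $T_n$ preserve $\mathcal S$, so $V_n$ is dense in that subspace. In particular $V_n\neq0$. For $f\in V_n$ we have $a_nH_nf=f$.

By Lemma 1(c), it remains to find, along a subsequence, a bounded sequence $G_n$ and vectors $0\neq f_n\in V_n$ with $G_nf_n=f_n$ and $\|G_na_n\|\to0$.

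*Case 1: $\dim V_n$ is bounded.* The spectrum of $T_n$ in $(s_n/2,c/2)$ consists of boundedly many eigenvalues. Pass to a subsequence along which their number is constant and each converges. Choose $c'\in(0,c/2)$ smaller than all the nonzero limits. Then
$$\max(\operatorname{spec}T_n\cap[0,c'])\to0.$$
Take a real $g\in C_c^\infty(-c',c')$ equal to 1 near 0, and put $G_n=g(T_n)$. Then $\|G_na_n\|^2=\|g(T_n)^2T_n\|\to0$. Let $f_n\in V_n$ be an eigenvector with eigenvalue in $(s_n/2,2s_n)$. For large $n$ we have $G_nf_n=f_n$.

*Case 2: along a subsequence, $\dim V_n\to\infty$,* where infinite dimensions are allowed. Then $J'\ne\emptyset$. Take a real $g\in C_c^\infty(-c,c)$ equal to 1 on $[0,c/2]$. The sequence $K_n=g(T_n)a_n$ is bounded in $\Psi^0(M_{J'})$.

Let $j\in J'$, and let $\zeta_n\in T^*M_j$ satisfy $\lambda(\zeta_n)\to\infty$. By Lemma 2,
$$\sigma_{\zeta_n}(K_n)=g(T_{(z_n,\zeta_n)})\,a_{(z_n,\zeta_n)}+o(1).$$
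The squared norm of the main term is the maximum of $\tau g(\tau)^2$ on the spectrum of $T_{(z_n,\zeta_n)}$. This tends to zero by (12). So Lemma 3 applies to $K_n$ on $M_{J'}$.

Choose $L_n\to\infty$ so slowly that $\operatorname{rank}E_{L_n}<\dim V_n$ for large $n$. Take $0\ne f_n\in V_n\cap\ker E_{L_n}$, and put $G_n=(1-E_{L_n})g(T_n)$. Then $G_nf_n=f_n$ and $\|G_na_n\|=\|(1-E_{L_n})K_n\|\to0$. ∎

## 6. Proofs of the theorems

### Proof of Theorem A

If $ABA=A$, then the range of $A$ in $X^{-m}$ is $\ker(1-AB)$, which is closed. Thus 3 implies 2, and clearly 2 implies 1.

Assume 1. Replacing $A$ by $\Lambda^{-m}A$, we may suppose $m=0$. Suppose that $\operatorname{spec}AA^*$ accumulates at 0, and take the data of Proposition 7.

If $J=\emptyset$, normalize $f_n$ in $X$. Since $f_n=AH_nf_n$, statement (7) gives a bounded sequence $u_n$ with $f_n=Au_n$. Then $f_n=G_nAu_n\to0$ in $X$, a contradiction.

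If $J\ne\emptyset$, let $F_n$ be the vector given by Lemma 4 for $z_n$ and $f_n$. Then $\|F_n\|_X=1$, $G_nF_n=F_n$ and $a_{z_n}H_nF_n=F_n$. By (5),
$$\|F_n-AH_nF_n\|_X\le C\lambda(z_n)^{-1/4}|H_n|_N\to0.$$
Together with (4), this verifies the hypotheses of Proposition 6. Hence $F_n=G_nF_n\to0$ in $X$, again a contradiction.

So $\operatorname{spec}AA^*\subset\{0\}\cup[c,\infty)$ for some $c>0$. Let $\theta$ be smooth, equal to 0 near 0 and to $1/\tau$ near $[c,\infty)$. By Lemma 1(b),
$$B=A^*\theta(AA^*)\in\Psi^0.$$
The operator $AB$ is the orthogonal projection onto $(\ker A^*)^\perp$ in $L^2$, so $ABA=A$.

For the last assertion, we show by induction on $k$ that the Fréchet algebra $\Psi^0_{\rm cl}$ of classical square matrices is inverse-closed in $\mathcal L(L^2)$. Inverse-closedness makes its group of units open, and hence makes inversion continuous and smooth [Wa]. The case $k=0$ is trivial.

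Let $T\in\Psi^0_{\rm cl}$ be invertible on $L^2$. By Lemmas 1(a) and 2(a), $\sigma_z(T)$ has uniformly bounded inverses for $z\in T^*M_j$ with $\lambda(z)$ large. Taking limits along rays shows that the $j$-th homogeneous principal symbol of $T$ is invertible at every point. By induction, its inverse is a smooth function with values in the classical operators on the other factors.

Quantize this inverse, and sum the Neumann series asymptotically in the factor $j$. This gives $S_j\in\Psi^0_{\rm cl}$ such that $R_j=1-S_jT$ has order $-\infty$ in that factor. Using $T^{-1}=S_j+R_jT^{-1}$ repeatedly, we obtain
$$T^{-1}=\sum_{j=1}^kR_1\cdots R_{j-1}S_j+R_1\cdots R_kT^{-1}.$$
The last term is smoothing in all variables, so $T^{-1}$ is classical.

Thus $\Psi^0_{\rm cl}$ is closed under holomorphic functional calculus. Since $\theta$ extends holomorphically to a neighbourhood of $\operatorname{spec}AA^*$, the operator $B$ is classical when $A$ is. ∎

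### Proof of Theorem B

The range of $A_X$ is $AX$. Suppose it is closed for one $X$. Theorem A gives $B$ with $ABA=A$, and we may replace $B$ by $P_0BP_1$. Then $\Pi_0=P_0-BA$ and $\Pi_1=P_1-AB$ are idempotents in $\Psi^0$. For every admissible $X$, the range of $A_X$ is closed, and
$$\ker A_X=\Pi_0X,\qquad P_1X^{-m}=\operatorname{ran}A_X\oplus\Pi_1X^{-m}.\tag{13}$$

Suppose an idempotent $\Pi\in\Psi^0$ has finite rank on one admissible space. Then $\Pi\mathcal S$ is a finite-dimensional subspace of $\mathcal S$. By density, $\Pi\mathcal S'=\Pi\mathcal S$. So $\Pi$ is smoothing and has the same range on every admissible space.

Applied to (13), this shows that 1 implies 2 and 3, in both the left and right versions. It also proves the statements on the kernel, the index, the inverse and classical operators. Clearly 2 implies 1.

Assume the left version of 3. Then $(B\Lambda^m,\ 1)\,\mathbf A=1-(P_0-BA)$ is the identity modulo a smoothing operator. Applying $\sigma_z$ and Lemma 2(a) gives (2). Thus 3 implies 4.

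Assume (2). Let $g\in C_c^\infty(-c^2,c^2)$ be real and equal to 1 near 0. By Lemma 2(c), $\sigma_z(g(\mathbf A^*\mathbf A))\to0$ as $\lambda(z)\to\infty$ in each $T^*M_j$. By Lemma 3, $g(\mathbf A^*\mathbf A)$ is compact, so $\mathbf A^*\mathbf A$ is Fredholm on $L^2$. Hence $\mathbf A$ is bounded below on a closed subspace of finite codimension. Restricting to $P_0L^2$ gives 1 with $X=L^2$.

The right versions of 3 and 4 are equivalent by taking adjoints. Finally, the right version of 3 shows that the range of $A_{L^2}$ has finite codimension, so that range is closed. This gives the right version of 1. ∎

### Remarks

**1. Classical ellipticity.** For classical data, compactness of the cospheres shows that (2) holds exactly when each homogeneous principal symbol of $\mathbf A$ is bounded below at every point. Theorem B, applied on the remaining factors, shows that the choice of Sobolev exponent there is irrelevant. So $A$ is elliptic exactly when each operator-valued principal symbol is an isomorphism between the ranges of the principal symbols of $P_0$ and $P_1$. This is the condition in [BS].

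**2. Constant rank.** Let $A$ be classical, with closed range on some admissible space. By Theorem A, the joint matrix-valued principal symbols of $A$ and $B$ satisfy $aba=a$. Thus $ab$ is a continuous idempotent of the same rank as $a$, and $a$ has locally constant rank. For one closed factor and $X=W^{m,p}$, this is a variable-coefficient counterpart of [GR].

**3. Fréchet spaces cannot be allowed.** The space $C^\infty(S^1)$ is invariant under $\Psi^0$. Multiplication by $\sin x$ is injective on it and has closed range of codimension two. It is not elliptic, and its range in $L^2$ is not closed. So both theorems fail if "quasi-Banach" is replaced by "Fréchet".
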